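# The Complexity of Approximating Peak-Constrained Channel Capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the computational complexity of the capacity of the Gaussian channel $Y=HX+Z$ whose $n$ inputs are each limited to $[-1,1]$. The problem is specified by the rational matrix $H$ alone. An estimate to within $n$ nats is available in closed form. For every fixed $\gamma\in(0,1]$, computing an estimate to within $n^{1-\gamma}$ is PSPACE-complete. Computing one to within $2^{-n}$ is EXP-complete, which gives an unconditional exponential lower bound on the running time. The matching upper bounds come from the Blahut–Arimoto algorithm. Unless the polynomial hierarchy collapses, nearly optimal inputs cannot always be sampled by circuits of polynomial size. The hardness results extend to binary inputs and to vector Poisson channels with a peak-power constraint.

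## I. Introduction

A memoryless Gaussian vector channel is specified by a matrix $H\in\mathbb R^{n\times n}$. It maps an input $X$ to $Y=HX+Z$, where $Z$ is an independent standard normal vector. With a peak-power constraint on each input coordinate, its capacity is

$$C(H)=\sup\{I(X;HX+Z):\ X\in[-1,1]^n\}.\tag{1}$$

This is the standard model of a multi-antenna link with amplitude-limited transmitters. After a shift of the input it also models optical intensity links.

Problem (1) involves one use of the channel and is concave in the law of $X$. Under an average-power constraint it would be solved by water-filling [1]. Under a peak constraint no general formula is known even for $n=1$, where the optimal input is discrete [2]. One therefore looks for algorithms and asks how their cost depends on the dimension and the accuracy.

*Previous Work and Contributions.*—For finite alphabets, the Blahut–Arimoto algorithm [3, 4] has error at most $(\ln N)/K$ after $K$ iterations, where $N$ is the number of inputs. Sutter, Sutter, Mohajerin Esfahani and Lygeros [5] smooth the dual problem and treat bounded scalar inputs, including the Poisson channel. Each of their iterations integrates over the input set. They note that the continuous problem is NP-hard in general and ask which channel structure makes this integration affordable.

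For (1), many upper and lower bounds are known; see [6–9]. The known asymptotics contain hard problems. The low-SNR slope is $\frac12\max_x|Hx|^2$, which includes Max-Cut. The high-SNR offset is governed by the volume of a zonotope, whose exact computation is #P-hard [10]. We know of no stronger lower bound for (1).

Beigi and Shor [11] proved NP-hardness for the Holevo capacity. PSPACE-hardness or uncomputability is known for channels with memory [12, 13], Gaussian networks [14] and the quantum capacity [15]. Those capacities are defined through arbitrarily many channel uses.

We show that the single-letter problem (1) has the following complexity (Remark III.2 and Theorem III.6).

| Additive error | Complexity |
|---|---|
| $n$ | polynomial time |
| from $n^{1-\gamma}$ to $1/\mathrm{poly}(n)$ | PSPACE-complete |
| $2^{-n}$ | EXP-complete |

Thus a linear channel, Gaussian noise and a box constraint are not enough structure for an efficient method. Unless PSPACE equals the polynomial hierarchy PH, even oracles for NP and approximate counting do not help. Moreover, no algorithm for (1) is polynomial in the size of $H$ and the number of digits requested. This last statement needs no unproved assumption.

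The proof has three steps.

1. A computation is encoded in the question whether a set of 5-tuples carries a distribution with uniform marginals. This uses the arithmetization of Shamir and Shen [16, 17]. Related links between interactive proofs and linear programs appear in work on no-signaling proofs [18, 19].
2. Each entry of a tuple is hidden in a coset code, as in wiretap coding [20]. The noise reveals one entry with a small probability and two entries with roughly the square of that probability. The mutual information then tests the marginals and ignores their dependence.
3. Very weak additional outputs make it optimal for the transmitter to use only the intended codewords, although every point of the cube is allowed.

*Structure.*—Section II treats the marginal problem and an associated discrete channel. Section III contains the algorithm, the Gaussian construction, the main theorem and the application to Poisson channels. Section IV lists open questions. Longer proofs are in Appendix A.

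*Notation.*—Information is measured in nats. We write $D(\cdot\|\cdot)$ for relative entropy, $h$ for differential entropy and $\|P-Q\|_1$ for the $\ell_1$ distance of two laws. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$. The all-ones vector is $\mathbf 1$, and sign vectors are multiplied coordinatewise. Rectangular matrices are made square by adding zero rows or columns.

A task is *hard* for a class if every language in the class can be decided in deterministic polynomial time with an oracle for the task. It is *complete* if it can also be carried out within the resources of that class.

## II. Discrete Memoryless Channel

### A. Preliminaries

An *alternating program* acts on Boolean registers $x_1,\dots,x_\nu$. An instruction is $\exists x_i$, $\forall x_i$, or an assignment $x_i\leftarrow c(x)$, where $c$ is $0$, $1$, $x_j$, or $1-x_jx_l$ with $j\ne l$. The program first sets every register to a constant. It then repeats a fixed block of instructions a prescribed number of times. It accepts if the existential player can force $x_1=1$ at the end.

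One block can simulate one step of an alternating Turing machine. It draws an existential and a universal bit and updates the configuration with NAND gates, leaving halting configurations unchanged. Alternating polynomial time equals PSPACE, and alternating polynomial space equals EXP [21]. Hence every language in EXP reduces to acceptance by programs with polynomially many registers, a block of polynomial length and at most exponentially many repetitions. For PSPACE, polynomially many repetitions suffice.

We arithmetize as in [17]. Before each instruction insert the $\nu$ idle instructions $x_i\leftarrow x_i$. Add further idle instructions at the beginning until the total number $T$ is a power of two. Number the instructions $1,\dots,T$ from last to first.

Let $\mathbb F$ be the field with $q=8T$ elements, and let $x^{i\to\tau}$ be $x$ with coordinate $i$ replaced by $\tau$. Define polynomials on $\mathbb F^\nu$ by $V_0(x)=x_1$ and

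$$V_s(x)=\Phi_s\big(x,\,V_{s-1}(x^{i\to0}),\,V_{s-1}(x^{i\to1})\big).\tag{2}$$

Here $i=i(s)$ is the register written by instruction $s$. The function $\Phi_s(x,v,v')$ is $v+v'-vv'$ for $\exists$, is $vv'$ for $\forall$, and is $(1-c(x))v+c(x)v'$ for an assignment.

The idle instructions restore multilinearity, so every $V_s$ has degree at most two in each variable. The polynomial $V_T$ is multilinear and constant on $\{0,1\}^\nu$. It is therefore identically $1$ if the program accepts and identically $0$ otherwise. Both $i(s)$ and $\Phi_s$ can be evaluated in polynomial time.

### B. Uniform Marginals

Call $S\subseteq(\{0,1\}^k)^5$ *balanced* if some distribution on $S$ has five uniform marginals. Call it *$\delta$-unbalanced* if every distribution on $S$ has a marginal at $\ell_1$ distance more than $\delta$ from uniform.

**Proposition II.1.** *For every language in EXP there is a polynomial-time map sending a word to a number $\delta\in(0,1)$ and a circuit that decides membership in a set $S\subseteq(\{0,1\}^k)^5$. The set is balanced if the word is in the language and $\delta$-unbalanced otherwise. For a language in PSPACE, $1/\delta$ is polynomially bounded.*

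*Proof.* See Appendix A.1. ∎

**Remark II.2** (A discrete model). Let a channel take $(u_1,\dots,u_5)\in S$ and output $(j,u_j)$ for a uniformly random $j$. Its capacity is $k\ln2$ if $S$ is balanced. By Pinsker's inequality it is at most $k\ln2-\delta^2/10$ if $S$ is $\delta$-unbalanced. In (1) there is neither a circuit that restricts the input nor a switch that selects $j$. The next section builds both from the matrix $H$.

## III. Channels with a Peak-Power Constraint

### A. Capacity Approximation Scheme

**Proposition III.1.** *Let $H$ be a rational matrix of encoding length $\ell$, and let $0<\varepsilon\le1/2$. Then $C(H)$ can be computed to within $\varepsilon$ in space $\mathrm{poly}(\ell,1/\varepsilon)$. It can also be computed to within $\varepsilon$ in time $2^{\mathrm{poly}(\ell,\ln(1/\varepsilon))}$. Moreover, for all real $n\times n$ matrices $H,H'$,*

$$|C(H)-C(H')|\le n\|H-H'\|.\tag{3}$$

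*Proof.* See Appendix A.2. ∎

**Remark III.2** (Error $n$). Standard estimates give

$$\left|C(H)-\tfrac12\ln\det(I+H^\top H)\right|\le n.$$

For the upper bound, also give the receiver $X+Z'$ with independent standard normal $Z'$. Then $I(X;Y)\le\frac n2\ln2+h(Z-HZ')-h(Z)$. For the lower bound, take $X$ uniform on the cube. The best linear estimate of $X$ from $Y$ has error covariance $(3I+H^\top H)^{-1}$, so

$$I(X;Y)\ge\tfrac12\ln\det(3I+H^\top H)-\tfrac n2\ln(\pi e/2).$$

### B. Construction of Hard Channels

For a gain $a>0$ and $x\in\{\pm1\}^m$, let $W_x=\mathcal N(ax,I)$. For $\mathcal B\subseteq\{\pm1\}^m$, let $Q_{\mathcal B}$ be the average of $W_x$ over $x\in\mathcal B$. Write $Q_*$ when $\mathcal B=\{\pm1\}^m$.

The first lemma gives a code whose label is revealed with probability close to $e^{-L}$ and is otherwise hidden.

**Lemma III.3.** *For integers $k\ge1$ and $L\ge L_0$, where $L_0$ is an absolute constant, there are:*

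- *a length $m=\mathrm{poly}(k,L)$ and a gain $a\in[m^{-1/2},1/2]$;*
- *a subgroup $\mathcal C\subseteq\{\pm1\}^m$;*
- *a surjective homomorphism $u:\mathcal C\to\{0,1\}^k$ whose kernel $\mathcal C_0$ contains $-\mathbf 1$;*
- *a threshold $\vartheta$ and a number $p\in[e^{-L}/L,\,e^{-L}]$.*

*The gain, membership in $\mathcal C$ and the label $u$ are computable in polynomial time, and the following hold.*

*(i) For every $x\in\{\pm1\}^m$, we have $\|Q_{x\mathcal C_0}-Q_*\|_1\le4e^{-L}$.*

*(ii) Call $c\in\mathcal C$ detected at $y$ if $a\langle c,y\rangle>\vartheta$. If $x\in\mathcal C$ and $y\sim W_x$, then $x$ is detected with probability $p$. Some other codeword is detected with probability at most $e^{-2L}$.*

*Proof.* See Appendix A.3. ∎

The second lemma replaces a circuit by homogeneous linear equations. The auxiliary variables can be chosen so that their mean is linear in the original variables.

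**Lemma III.4.** *Given a circuit for a set $\mathcal V=-\mathcal V\subseteq\{\pm1\}^{5m}$, one can construct in polynomial time an integer matrix $A$ with $n$ columns and bounded entries, and a rational $n\times n$ matrix $\Gamma$, with the following properties. Write $x_{\rm s}$ for the first $5m$ coordinates of $x$.*

*(i) If $x\in\{\pm1\}^n$ and $Ax=0$, then $x_{\rm s}\in\mathcal V$.*

*(ii) Every random $X_{\rm s}\in\mathcal V$ extends to a random $X\in\{\pm1\}^n$ with $AX=0$ and $\mathbb E[X\mid X_{\rm s}]=\Gamma X$.*

*(iii) The vector $\Gamma x$ depends only on $x_{\rm s}$. Also $\Gamma^2=\Gamma$ and $\|\Gamma\|\le\sqrt n$.*

*Proof.* See Appendix A.4. ∎

Now let $S$ and $\delta$ be given, and let $\sigma$ bound both $k$ and the size of the circuit for $S$. For a sufficiently large absolute constant $c$, put

$$L=\lceil c\ln(2\sigma/\delta)\rceil,\qquad \eta=e^{-3L/4}.$$

Take the code of Lemma III.3 and apply Lemma III.4 to

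$$\mathcal V=\{(x^1,\dots,x^5)\in\mathcal C^5:\ (u(x^1),\dots,u(x^5))\in S\}.$$

This set equals $-\mathcal V$ because $-\mathbf 1\in\mathcal C_0$. With $Z_1$ a standard normal variable, set

$$\rho=\mathbb E\tanh(a^2+aZ_1),\qquad \Lambda=2\|A\|_F^2,\qquad B=(\Lambda I-A^\top A)^{1/2}(I-\rho\Gamma)^{-1}.$$

Let $H_S$ be the matrix of the channel with input $X\in[-1,1]^n$ and outputs

$$Y=aX_{\rm s}+Z,\qquad Y'=\sqrt\eta\,BX+Z',\tag{4}$$

where $Z,Z'$ are independent standard normal vectors. The weak output $Y'$ rewards inputs with $AX=0$. The factor $(I-\rho\Gamma)^{-1}$ compensates for what the receiver has already learned from $Y$.

Let $I_0$ be the mutual information of the channel $x\mapsto W_x$ with input uniform on $\mathcal C$, and put

$$J_S=\tfrac\eta2\big(\Lambda n+(\rho-\rho^2)\|B\Gamma\|_F^2\big).$$

**Proposition III.5.** *The capacity $C(H_S)$ is attained by an input on $\{\pm1\}^n$, and $C(H_S)\le5I_0+J_S$. Furthermore:*

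*(i) If $S$ is balanced, then $C(H_S)\ge5I_0+J_S-e^{-1.4L}$.*

*(ii) If $S$ is $\delta$-unbalanced, then $C(H_S)\le5I_0+J_S-e^{-1.1L}$.*

*Proof.* See Appendix A.5. ∎

### C. Complexity of the Capacity

**Theorem III.6.** *Consider rational $n\times n$ matrices $H$.*

*(i) For every fixed $\gamma\in(0,1]$, computing $C(H)$ to within $n^{1-\gamma}$ is PSPACE-complete. It remains hard when the entries lie in $[-1,1]$ and have $O(\log n)$ bits. Every inverse polynomial error is also attainable in polynomial space.*

*(ii) Computing $C(H)$ to within $2^{-n}$ is EXP-complete. It remains hard when the entries lie in $[-1,1]$ and have $O(n)$ bits. There is a constant $c_0>0$ such that no deterministic algorithm solves these instances in time $2^{O(n^{c_0})}$.*

*Both hardness assertions also hold when the input is restricted to $\{\pm1\}^n$.*

*Proof.* The upper bounds are Proposition III.1.

For hardness, take $S$ and $\delta$ from Proposition II.1. Let $S'=(\{0,1\}^k)^5$, which is balanced. Construct $H_S$ and $H_{S'}$ with the same $k$ and $L$. The unknown number $I_0$ cancels in

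$$\Delta=\big(C(H_{S'})-J_{S'}\big)-\big(C(H_S)-J_S\big).$$

By Proposition III.5, $|\Delta|\le e^{-1.4L}$ if the word is in the language. Otherwise $\Delta\ge e^{-1.1L}-e^{-1.4L}$. Two capacity estimates with error $O(e^{-2L})$ therefore decide the language.

The entries of both matrices lie in $[-1,1]$. These entries, and the numbers $J_S,J_{S'}$, can be computed to $O(L)$ bits in time $\mathrm{poly}(\sigma,L)$. Indeed, $\rho$ is a one-dimensional Gaussian integral of a function analytic in a strip, and the matrix square root has a geometrically convergent binomial series. By (3), rounding the entries to $O(L)$ bits changes the capacities by at most $e^{-2L}$.

For a language in EXP, $L$ is polynomially bounded. Since $n\ge m\ge3L$, this proves the hardness in (ii). The time bound follows by applying the reduction to a language in $\mathrm{DTIME}(2^{2N})\setminus\mathrm{DTIME}(2^N)$, which exists by the time hierarchy theorem.

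For a language in PSPACE, $e^L$ is polynomially bounded. Capacity is additive for parallel channels with separate input constraints. Hence $M$ diagonal copies of an $n\times n$ matrix $H$ have capacity $MC(H)$. For $M=\lceil(ne^{2L})^{1/\gamma}\rceil$, an estimate of this capacity with error $(Mn)^{1-\gamma}$ determines $C(H)$ to within $e^{-2L}$. This proves (i).

Proposition III.5, additivity and the proof of (3) apply equally to binary inputs. ∎

Unless PH $=$ PSPACE, every upper or lower bound that can be evaluated in PH must therefore miss $C(H)$ by more than $n^{1-\gamma}$ on infinitely many channels. The theorem also restricts how simple a good input can be, even if unlimited time is allowed for finding it.

**Corollary III.7.** *Fix $\gamma\in(0,1]$. Suppose that every rational $H$ admits a circuit, of size polynomial in the encoding length of $H$, that maps fair random bits to an input $X\in[-1,1]^n$ with*

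$$I(X;HX+Z)\ge C(H)-n^{1-\gamma}.$$

*Then* PH $=$ PSPACE.

*Proof.* See Appendix A.6. ∎

### Discrete-Time Poisson Channel

The vector version of the Poisson channel in [5] is specified by a nonnegative rational $n\times n$ matrix $G$ and a rational dark current $\lambda>0$. Given $x\in[0,1]^n$, its outputs are independent Poisson variables with means $(Gx)_j+\lambda$.

**Corollary III.8.** *Computing the capacity of this channel is PSPACE-hard for error $n^{1-\gamma}$, for every fixed $\gamma\in(0,1]$. It is EXP-hard for error $2^{-n}$.*

*Proof.* See Appendix A.7. ∎

## IV. Conclusion and Future Work

The capacity of a peak-limited Gaussian vector channel is a convex problem given by one matrix, yet it can encode every polynomial-space computation. At high accuracy it can encode every exponential-time computation. Discretization followed by the Blahut–Arimoto algorithm is thus optimal at the level of complexity classes.

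These are worst-case results, and the hard matrices have gains of very different sizes. It remains open what happens for random or well-conditioned matrices. It also remains to classify the problem when the error is a small constant per antenna.

## Appendix A: Proofs

### 1. Proof of Proposition II.1

An *item* is a tuple $z=(s,x,g,\tau)$. Here $1\le s\le T$, $x\in\mathbb F^\nu$, $\tau\in\mathbb F$, and $g$ is a polynomial over $\mathbb F$ of degree at most two. With $i=i(s)$, call $g$ *correct* if it equals $V_{s-1}(x^{i\to\cdot})$. Call $z$ *legal* if $s>1$ or $g$ is correct. Legality is easy to check because $V_0(x)=x_1$. Define

$$\operatorname{in}(z)=\big(s,x,\Phi_s(x,g(0),g(1))\big),\qquad
\operatorname{out}(z)=\begin{cases}(s-1,x^{i\to\tau},g(\tau)),&s>1,\\(T,x^{i\to\tau},1),&s=1.\end{cases}$$

Let $z^+$ be $z$ with $\tau$ replaced by its successor in a fixed cyclic order on $\mathbb F$.

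In a tuple of $S$, the entries $u_1,u_2$ are triples as above, $u_3,u_4$ are items, and $u_5\in\mathbb F^3$. The set $S$ consists of the tuples of two kinds:

- $u_5=0$, and $(u_1,u_2,u_3,u_4)=(\operatorname{in}(z),\operatorname{out}(z),z,z^+)$ for a legal item $z$;
- $u_5\ne0$, $u_1=u_2$ and $u_3=u_4$.

Each entry ranges over a set whose size is a power of two. We encode the entries as bit strings and pad them to a common length $k$ with unconstrained bits. Padding preserves both conclusions below. Membership in $S$ is decidable in polynomial time. Put $\delta=q^{-5}$.

*Accepting programs.* Choose $(s,x,\tau)$ uniformly and take the correct $g$. Since $V_T=1$, both $\operatorname{in}(z)$ and $\operatorname{out}(z)$ have the law $\mu$ of $(s,x,V_s(x))$ with $(s,x)$ uniform. The items $z$ and $z^+$ also have a common law $\mu'$.

Each of $\mu,\mu'$ is at most $q^3$ times the uniform law $U$ on its range. With probability $q^{-3}$, use the resulting tuple of the first kind. Otherwise take $u_5$ uniform among nonzero vectors, and draw $u_1=u_2$ and $u_3=u_4$ from

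$$\frac{U-q^{-3}\mu}{1-q^{-3}}\qquad\text{and}\qquad\frac{U-q^{-3}\mu'}{1-q^{-3}},$$

respectively. All five marginals are uniform.

*Rejecting programs.* Suppose all marginals of a distribution on $S$ are within $\delta$ of uniform. Then $\Pr(u_5=0)\ge q^{-3}/2$. Tuples of the second kind contribute equally to the laws of $u_1$ and $u_2$, and to those of $u_3$ and $u_4$.

Conditioning on $u_5=0$ therefore gives a random legal item $z$ with two properties. The laws of $\operatorname{in}(z)$ and $\operatorname{out}(z)$ are within $\zeta=4q^3\delta=4/q^2$ of each other, and so are those of $z$ and $z^+$. By the second property, resampling $\tau$ uniformly changes the law of $z$ by at most $q\zeta$.

Call a triple $(s,x,v)$ *false* if $v\ne V_s(x)$, and *true* otherwise. If $\operatorname{in}(z)$ is false, then $g$ is incorrect by (2), so $s>1$. In that case $\operatorname{out}(z)$ is true for at most two values of $\tau$. Hence

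$$\Pr(\text{in false, out true})\le2/q+q\zeta.$$

Since $V_T=0$, every legal item with $s=1$ has a true in-triple and a false out-triple. The probabilities that the two triples are false differ by at most $\zeta$. It follows that

$$\Pr(s=1)\le2/q+(q+1)\zeta.$$

The law of $s$ is within $\zeta$ of its cyclic shift, so $\Pr(s=1)\ge1/T-\zeta=8/q-\zeta$. Thus $6/q\le4(q+2)/q^2$, which is false for $q\ge8$. ∎

### 2. Proof of Proposition III.1

For jointly distributed bounded vectors $V,V'\in\mathbb R^n$, independent of $Z$,

$$|h(V+Z)-h(V'+Z)|\le\big(n\,\mathbb E|V-V'|^2\big)^{1/2}.\tag{5}$$

This is a form of the Wasserstein continuity of entropy [22]. To check it, put $Y_s=V+s(V'-V)+Z$. The score of its density is $-\mathbb E[Z\mid Y_s]$, so

$$\tfrac{d}{ds}h(Y_s)=\mathbb E\langle V'-V,\mathbb E[Z\mid Y_s]\rangle.$$

The Cauchy–Schwarz inequality gives (5), and (3) follows.

Below, "poly" means polynomial in $\ell$ and $\ln(1/\varepsilon)$. Let $R\le2^{\rm poly}$ bound $|Hx|$ on the cube. Each of the following three operations changes the mutual information of every input by at most $\varepsilon/5$.

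First, round the input to a grid with $N=2^{\rm poly}$ points, using (5).

Second, divide $[-R-r,R+r]^n$ into cubes of diameter $\zeta$, and treat its complement as one further cell. Within a bounded cell, posterior probabilities vary by a factor of at most $e^{2R\zeta}$. Reporting only the cell therefore loses at most

$$2R\zeta+2ne^{-r^2/2}\ln N.$$

This is small enough with $2^{\rm poly}$ cells.

Third, mix every row of the transition matrix with weight $2^{-\rm poly}$ of the uniform law. The change is controlled by the continuity of entropy on a finite set [23, Theorem 17.3.3].

The resulting matrix $W$ has $2^{\rm poly}$ entries. Each is at least $2^{-\rm poly}$ and can be computed to any number of bits in polynomial time. Run the Blahut–Arimoto iteration

$$f_0=0,\qquad p_j\propto e^{f_j},\qquad f_{j+1}(x)=f_j(x)+D\big(W(\cdot|x)\,\|\,p_jW\big).$$

After $K=\lceil5\varepsilon^{-1}\ln N\rceil$ iterations, the mutual information of $p_K$ is within $\varepsilon/5$ of the capacity of $W$ [4].

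The update is 3-Lipschitz in the supremum norm, and $0\le f_j\le K\cdot\mathrm{poly}$. Thus numbers with $K\cdot\mathrm{poly}$ bits suffice. Storing all iterates gives the time bound.

Alternatively, compute each entry of $f_{j+1}$ by loops over the alphabets, recomputing entries of $f_j$ whenever they are needed. The recursion has depth $K$ and uses space polynomial in $\ell$ and $K$ at each level. This gives the space bound. ∎

### 3. Proof of Lemma III.3

Put $w=k+4L+1$ and $d=8Lw^2$. Let $m$ be the least power of two with $m\ge d^6$. Let $\mathcal C$ be the dual of an extended BCH code, with codewords

$$x_\omega=(-1)^{c_0+\operatorname{Tr}\left(\sum_{l=1}^dc_l\omega^{2l-1}\right)},\qquad \omega\in\mathbb F_m,$$

where $c_0\in\mathbb F_2$ and $c_1,\dots,c_d\in\mathbb F_m$. We use two standard facts [24, Chapter 9].

- If $(c_1,\dots,c_d)\ne0$, then $|\sum_\omega x_\omega|\le(2d-2)\sqrt m$. This is the Weil–Carlitz–Uchiyama bound.
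- If $c_0,\dots,c_j$ are uniform and the remaining coefficients vanish, then any $2j+1$ coordinates are independent and uniform.

Write $r(x)=m^{-1}\sum_\omega x_\omega$. The first fact gives $|r(x)|\le\beta_0:=2/d^2$ whenever $(c_1,\dots,c_d)\ne0$. In particular, a codeword determines its coefficients.

Define $u(x)=(\operatorname{Tr}c_{d-k+1},\dots,\operatorname{Tr}c_d)$. Membership and labels are computed by linear algebra. Since $k\le d/2$, the second fact shows that any $d$ coordinates of a uniform word of $\mathcal C_0$ are independent and uniform.

Let $N=|\mathcal C_0|=2^{1-k}m^d$, and set

$$t=2\big(\sqrt{\ln N-L}-\sqrt L\big)^2,\qquad a^2=t/m,\qquad\theta=t+\sqrt{2Lt},\qquad\vartheta=\theta+w.$$

For large $L$ we have

$$d\le t\le2d\ln m,\qquad \beta_0t\le\tfrac12,\qquad e^{\theta-t/2}=Ne^{-2L}.\tag{6}$$

These inequalities also give the stated range for $a$.

*Part (i).* We use the truncation method from channel resolvability [25]. The density of $W_x$ relative to $\mathcal N(0,I)$ is $e^{a\langle x,y\rangle-t/2}$. Let $\phi_x(y)$ be this density multiplied by the indicator of $a\langle x,y\rangle\le\theta$. Under $W_x$, the statistic $a\langle x,y\rangle$ has law $\mathcal N(t,t)$. The truncation therefore removes mass at most $e^{-L}$.

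The Hermite expansion gives

$$\mathbb E\,\phi_x(Z)\phi_{x'}(Z)=\kappa(r(xx')),\qquad\kappa(r)=\sum_{j\ge0}\alpha_jr^j,\qquad\alpha_j\ge0.$$

Here $\kappa(r)$ is the expected product of the two truncated densities when their normalized statistics have correlation $r$. By (6), $\kappa(1)\le Ne^{-2L}$. Dropping the truncation gives $\kappa(r)\le e^{tr}$, so $\kappa(1/t)\le e$.

Let $F$ be the average of $\phi_x$ over a coset of $\mathcal C_0$ minus its average over $\{\pm1\}^m$. Denote averages over these two groups by $\mathbb E_{\mathcal C_0}$ and $\mathbb E_*$. Expanding the square gives

$$\mathbb E F(Z)^2=\sum_j\alpha_j\big(\mathbb E_{\mathcal C_0}r^j-\mathbb E_*r^j\big).$$

The terms with $j\le d$ vanish. For $j>d$, we have $\mathbb E_*r^j\ge0$ and $\mathbb E_{\mathcal C_0}r^j\le2/N+\beta_0^j$. Consequently

$$\mathbb EF(Z)^2\le\frac{2\kappa(1)}N+2^{-d}\kappa(1/t)\le3e^{-2L}.$$

Restoring the two removed masses bounds the $\ell_1$ distance by $(2+\sqrt3)e^{-L}$.

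*Part (ii).* The transmitted word is detected with probability

$$p=\Pr\big(Z_1>\sqrt{2L}+w/\sqrt t\big).$$

Since $w/\sqrt t\le1/\sqrt{2L}$, the usual Gaussian tail bounds give $e^{-L}/L\le p\le e^{-L}$ for large $L$.

For any other codeword $x'$, the statistic $a\langle x',y\rangle$ has variance $t$ and mean at most $1/2$. Markov's inequality for its exponential bounds the detection probability by $e^{1/2+t/2-\vartheta}$. Summing over the $2^kN$ codewords and using (6) gives at most $2^ke^{1/2+2L-w}\le e^{-2L}$. ∎

### 4. Proof of Lemma III.4

Write $v=x_{\rm s}$, and assume that the circuit consists of NAND gates. Introduce a reference sign $y_0$ and one sign $y$ for each wire. The wire carries the value "true" when $y=y_0$.

For a gate with input signs $y,y'$ and output sign $y''$, introduce another sign $y'''$ and impose

$$y+y'+2y''-y'''=y_0.$$

Checking the four inputs shows that this equation is solvable exactly when the gate is evaluated correctly. Also require the sign of the output wire to equal $y_0$.

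For the $i$th input wire, with sign $y_i$, introduce signs $b_i,b_i'$ and impose

$$v_1+v_i+y_0+y_i=2(b_i+b_i').$$

This is solvable exactly when $y_0y_i=v_1v_i$. The circuit is thus evaluated on the sign vector $v_1v$, which lies in $\mathcal V$ exactly when $v$ does. These equations are the rows of $A$, and (i) follows.

Given $v\in\mathcal V$, choose $y_0$ uniformly. Every wire sign and gate sign is $y_0$ times a function of $v$, so it has mean zero. Choose $(b_i,b_i')$ uniformly among the solutions of its equation. Both signs then have mean $(v_1+v_i)/4$.

Let $\Gamma x$ have the entries $v_i$ in the first $5m$ positions, the entry $(v_1+v_i)/4$ in the positions of $b_i$ and $b_i'$, and zeros elsewhere. This gives (ii) and (iii). ∎

### 5. Proof of Proposition III.5

Write $\tilde O(f)$ for a quantity bounded by $(\sigma L)^{O(1)}f$, where the exponent does not depend on $c$. We choose $c$ so large that each such polynomial factor below, multiplied by $\delta^{-2}$, is at most $e^{L/100}$.

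Under a uniform sign input, $\tanh(aY_i)$ is the posterior mean. Hence $\rho=\mathbb E\tanh^2(a^2+aZ_1)$, which implies $\Omega(a^2)\le\rho\le5/16$. Also

$$(I-\rho\Gamma)^{-1}=I+\tfrac{\rho}{1-\rho}\Gamma,\qquad \tfrac\Lambda2I\preceq\Lambda I-A^\top A\preceq\Lambda I.$$

Thus $n$, $1/\rho$, $\|B\|$ and $\|B^{-1}\|$ are all $\tilde O(1)$.

**Step 1: binary inputs suffice.** Let $M=H_S^\top H_S$. Its $i$th absolute row sum is at most $a^2\mathbf 1_{i\le5m}+\tilde O(\eta)$. Its diagonal satisfies $M_{ii}\ge a^2\mathbf 1_{i\le5m}+\eta\|B^{-1}\|^{-2}$. Since $a\le1/2$,

$$\Big(\sum_j|M_{ij}|\Big)^2\le M_{ii}.$$

Let $X^*$ be optimal among inputs on $\{\pm1\}^n$, with output law $Q^*$. Put $g(x)=D(\mathcal N(H_Sx,I)\|Q^*)$. The optimality conditions for a finite input alphabet bound $g$ at every vertex by the binary-input capacity.

Let $\operatorname{Var}_y$ denote posterior variance given the output $y$, under the prior of $X^*$. Differentiation gives

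$$\partial_i^2g(x)=M_{ii}-\mathbb E_{y\sim\mathcal N(H_Sx,I)}\operatorname{Var}_y\big((MX^*)_i\big)\ge0.$$

So $g$ is convex in each coordinate, and its maximum over the cube is attained at a vertex. Since $C(H_S)\le\max g$, binary inputs achieve capacity. From now on $X\in\{\pm1\}^n$.

**Step 2: two estimates.** Let $Q_1,Q_2$ be output laws for binary inputs on at most $5m$ coordinates with gain $a$. Their log density ratio is at most $2a\sum_i|y_i|$ in absolute value. Use $D(Q_1\|Q_2)\le\int(Q_1-Q_2)\ln(Q_1/Q_2)$ and truncate each $|y_i|$ at $L+1$. This gives

$$D(Q_1\|Q_2)\le5m\big((L+1)\|Q_1-Q_2\|_1+2e^{-L^2/2}\big).\tag{7}$$

Next, for a random vector $V$ with $|V|\le r\le1/2$,

$$0\le\tfrac12\mathbb E|V-\mathbb EV|^2-I(V;V+Z)\le16r^4.\tag{8}$$

The middle expression is the relative entropy of the output from $\mathcal N(\mathbb EV,I)$. It is at most the corresponding $\chi^2$ divergence, which equals $\mathbb Ee^{\langle\tilde V,\tilde V'\rangle}-1$ for independent centered copies of $V$. The inequality $e^s\le1+s+s^2$ for $|s|\le1$ proves (8).

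**Step 3: an upper bound for every binary input.** Let $\xi_i=\tanh(aY_i)$ for $i\le5m$, and let $\xi_i=0$ otherwise. Given $X$, the first $5m$ coordinates of $\xi$ are independent, with means $\rho X_i$ and variance $\rho-\rho^2$. The definition of $B$ therefore gives

$$\begin{aligned}\tfrac\eta2\,\mathbb E|B(X-\Gamma\xi)|^2&=\tfrac\eta2\Big(\mathbb E|B(I-\rho\Gamma)X|^2+(\rho-\rho^2)\|B\Gamma\|_F^2\Big)\\&=J_S-\tfrac\eta2\,\mathbb E|AX|^2.\end{aligned}\tag{9}$$

Put $\beta=\Pr(AX\ne0)$. Since $A$ is integral, $\mathbb E|AX|^2\ge\beta$. Apply (8) conditionally on $Y$, and recall that the posterior mean minimizes the squared error. We obtain

$$I(X;Y'\mid Y)\le J_S-\eta\beta/2.$$

Split $X_{\rm s}$ and $Y$ into five blocks $X^j,Y^j$, and let $P_Y$ be the law of $Y$. Then

$$I(X;Y)=\sum_{j=1}^5\mathbb E\,D(W_{X^j}\|Q_{\mathcal C})-D(P_Y\|Q_{\mathcal C}^{\otimes5}).\tag{10}$$

The law $Q_{\mathcal C}$ is invariant under sign changes by codewords. Hence $D(W_x\|Q_{\mathcal C})$ is constant on each coset of $\mathcal C$. The uniform input on any coset has mutual information $I_0$, so averaging over the coset gives

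$$D(W_x\|Q_{\mathcal C})=I_0+D(Q_{x\mathcal C}\|Q_{\mathcal C}).$$

The last term vanishes for $x\in\mathcal C$. For every $x$, Lemma III.3(i) gives $\|Q_{x\mathcal C}-Q_{\mathcal C}\|_1\le8e^{-L}$, so this term is $\tilde O(e^{-L})$ by (7).

All five blocks are codewords when $AX=0$. The sum in (10) is therefore at most $5I_0+\beta\,\tilde O(e^{-L})$. As $\eta=e^{-3L/4}$, we conclude that

$$I(X;Y,Y')\le5I_0+J_S-\frac{\eta\beta}4-D(P_Y\|Q_{\mathcal C}^{\otimes5}).\tag{11}$$

In particular, $C(H_S)\le5I_0+J_S$.

**Step 4: unbalanced sets.** If $\beta>e^{-L/4}$, the loss in (11) is at least $e^{-L}/4\ge e^{-1.1L}$. So suppose $\beta\le e^{-L/4}$.

Conditionally on $AX=0$, the labels form a distribution on $S$. Hence there are a block $j$ and a function $f:\{0,1\}^k\to\{\pm1\}$ such that the conditional mean of $f(u(X^j))$ exceeds the uniform mean of $f$ by at least $\delta$.

Define $\psi(y)=f(u(x))$ if $x$ is the only codeword detected at $y$. Put $\psi(y)=0$ if no codeword or several codewords are detected. By Lemma III.3(ii),

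$$\big|\mathbb E_{W_x}\psi-p\,f(u(x))\big|\le e^{-2L}\quad(x\in\mathcal C),\qquad \mathbb E_{Q_{\mathcal C}}\psi^2\le2p.$$

The event $\{\psi\ne0\}$ is invariant under sign changes by codewords. For an arbitrary sign vector $x$, it follows that

$$W_x(\psi\ne0)=Q_{x\mathcal C}(\psi\ne0)\le2p+4e^{-L}\le6e^{-L}.$$

Combining these bounds gives

$$\mathbb E\,\psi(Y^j)-\mathbb E_{Q_{\mathcal C}}\psi\ge(1-\beta)(p\delta-2e^{-2L})-12\beta e^{-L}\ge p\delta/2.$$

Apply the variational formula for relative entropy to $s\psi$ with $s=\delta/8$. Since $\ln\mathbb Ee^{s\psi}\le s\mathbb E\psi+s^2\mathbb E\psi^2$,

$$D(P_Y\|Q_{\mathcal C}^{\otimes5})\ge\frac{sp\delta}2-2s^2p=\frac{p\delta^2}{32}\ge e^{-1.1L}.$$

With (11), this proves (ii).

**Step 5: balanced sets.** Draw $(u_1,\dots,u_5)\in S$ with uniform marginals. Given these labels, draw the blocks $X^j$ independently and uniformly from the codewords with label $u_j$. Extend them by Lemma III.4(ii).

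Write the output law for label $u$ as $Q_{\mathcal C}+\Delta_u$. Then $\|\Delta_u\|_1\le8e^{-L}$, and $\mathbb E\Delta_{u_j}=0$ for each $j$. In the expansion of

$$P_Y=\mathbb E\bigotimes_{j=1}^5(Q_{\mathcal C}+\Delta_{u_j}),$$

the terms with exactly one factor $\Delta$ vanish. Thus $\|P_Y-Q_{\mathcal C}^{\otimes5}\|_1=O(e^{-2L})$. By (7) and (10),

$$I(X;Y)\ge5I_0-\tilde O(e^{-2L}).\tag{12}$$

It remains to show that $\Gamma\xi$ is close to the posterior mean $\hat X=\mathbb E[X\mid Y]$. For $i\le5m$, let $Y_{-i}$ be $Y$ without coordinate $i$, and put $\mu_i=\mathbb E[X_i\mid Y_{-i}]$. Bayes' rule gives

$$\hat X_i=\frac{\mu_i+\xi_i}{1+\mu_i\xi_i},\qquad\text{so}\qquad|\hat X_i-\xi_i|\le2|\mu_i|.$$

The function $\xi_i\operatorname{sign}\mu_i$ of $Y$ is bounded by one. Its mean is $\rho\,\mathbb E|\mu_i|$ under $P_Y$ and zero under $Q_*^{\otimes5}$. Lemma III.3(i) gives $\|P_Y-Q_*^{\otimes5}\|_1\le20e^{-L}$. Therefore

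$$\mathbb E(\hat X_i-\xi_i)^2\le4\,\mathbb E|\mu_i|\le80e^{-L}/\rho.$$

By Lemma III.4(ii), $\hat X=\Gamma\hat X$. Since $\Gamma$ reads only the first $5m$ coordinates,

$$\mathbb E|B(\hat X-\Gamma\xi)|^2=\mathbb E|B\Gamma(\hat X-\xi)|^2=\tilde O(e^{-L}).$$

Now use (8) conditionally on $Y$, the orthogonality property of the posterior mean, and (9) with $AX=0$:

$$\begin{aligned}I(X;Y'\mid Y)&\ge\tfrac\eta2\,\mathbb E|B(X-\Gamma\xi)|^2-\tfrac\eta2\,\mathbb E|B(\hat X-\Gamma\xi)|^2-\tilde O(\eta^2)\\&\ge J_S-\tilde O(e^{-3L/2}).\end{aligned}$$

Adding (12) proves (i). ∎

### 6. Proof of Corollary III.7

Stockmeyer's theorem [26] approximates a #P function within a factor $1+1/\mathrm{poly}$ in deterministic polynomial time with a $\Sigma_2^p$ oracle. It remains valid relative to any oracle.

Fix a sampling circuit $f$ with $b$ random bits. The discretization in Appendix A.2 approximately preserves its mutual information. We may therefore use the positive matrix $W$ constructed there and round $f$ to the input grid. The output probabilities

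$$Q(y)=2^{-b}\sum_\omega W(y|f(\omega))$$

can be approximated by approximate counting. The mutual information equals

$$\sum_{\omega,y}2^{-b}W(y|f(\omega))\ln\frac1{Q(y)}-\sum_{\omega,y}2^{-b}W(y|f(\omega))\ln\frac1{W(y|f(\omega))}.$$

Both sums have nonnegative terms and polynomially bounded values. A second application of approximate counting estimates the mutual information to within one nat, using an oracle in PH.

Maximizing this estimate over all circuits of the assumed size needs one more quantifier. The result approximates $C(H)$ to within $n^{1-\gamma}+1$. Theorem III.6(i), with $\gamma/2$ in place of $\gamma$, gives PSPACE $\subseteq$ PH. ∎

### 7. Proof of Corollary III.8

Let $H$ be $n\times n$ with entries in $[-1,1]$. We first make the matrix nonnegative. Let $\bar H$ be obtained by stacking $H/2,H/2,-H/2,-H/2$. For $b\ge2n$, define the nonnegative $4n\times(n+1)$ matrix

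$$F=[\,\bar H+\mathbf 1\mathbf 1^\top\mid b\mathbf 1\,].$$

On input $(x,x_0)$, the output orthogonal to $\mathbf 1$ is equivalent to $Hx+Z$. The output along $\mathbf 1$ is $2\sqrt n\,(bx_0+\sum_ix_i)$ plus independent unit noise. For every $x$, the choice of $x_0$ can give $bx_0+\sum_ix_i$ any value in $[-(b-n),b-n]$.

Writing $C_1(r)$ for the scalar capacity with amplitude $r$, we obtain

$$C_1\big(2\sqrt n(b-n)\big)\le C(F)-C(H)\le C_1\big(2\sqrt n(b+n)\big).$$

For $s\ge1$, we have $h(sX+Z)\le h(sX+sZ)$, so $C_1(sr)\le C_1(r)+\ln s$. Hence $C(F)-C(H)$ is independent of $H$ up to $O(n/b)$.

Next let $\lambda$ be a large perfect square, and put $G=2\sqrt\lambda F$. For $x\in[0,1]^{n+1}$, the coordinates of $2Fx$ lie in $[0,R]$, where $R=O(b)$. Replace the Poisson output $Y$ by

$$\tilde Y=(Y+U-\lambda\mathbf 1)/\sqrt\lambda,$$

where $U$ is independent and uniform on $[-\frac12,\frac12)^{4n}$. This does not change the mutual information.

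The local limit theorem approximates the density of each coordinate by the normal density with the same mean and variance, with uniform error $O(\lambda^{-1/2})$. Integrate this error within distance $\lambda^{1/6}$ of the mean and use Chebyshev's inequality outside. It follows that the law of $\tilde Y$ given $x$ is within $O(nR\lambda^{-1/3})$ of $\mathcal N(2Fx,I)$ in $\ell_1$.

For large $\lambda$, all these densities and their mixtures are at most $1/2$ and have second moment $O(nR^2)$. Let $f,g$ be two of them, at small $\ell_1$ distance $\zeta$. For $s,t\in[0,1/2]$ we have $|s\ln s-t\ln t|\le-|s-t|\ln|s-t|$. Together with the Gaussian bound on entropy, this gives

$$|h(f)-h(g)|\le\zeta\ln(1/\zeta)+\zeta\,h(|f-g|/\zeta)=O\big(n\zeta\ln(nR/\zeta)\big).$$

Apply this to the conditional and unconditional output laws. For $b$ and $\lambda$ polynomial in $n/\varepsilon$, the Poisson capacity is within $O(\varepsilon)$ of $C(H)$ plus a term independent of $H$.

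Pad the two matrices in the proof of Theorem III.6 to the same size and take $\varepsilon=e^{-2L}$. The extra term cancels in $\Delta$. This proves EXP-hardness, and parallel copies give PSPACE-hardness as before. ∎
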